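\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumitem}
\setenumerate[0]{label=\textbf{(\roman*)}}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Molchanov's criterion for L\'evy generators}
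\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-negative potentials $V$ for which $-\Delta+V$ has discrete spectrum were characterised by Molchanov in 1953. Maz'ya and Shubin, answering a question of Gelfand, later found the optimal form of his capacity test. We solve the corresponding problem for the non-local operators
\[
	H=\Psi(-\ii\nabla)+V
\]
on arbitrary open subsets of $\R^d$, where $\Psi$ is the characteristic exponent of a L\'evy process. Molchanov's test, with any negligibility constant in $(0,1)$, characterises compactness of the resolvent as soon as $|\Psi|$ tends to infinity, and this condition is necessary. Symmetry, scaling and transition densities are not required. For a class containing the fractional and relativistic operators we determine all admissible notions of negligibility. We also characterise strict positivity, with two-sided bounds.
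\end{abstract}

\section{Introduction}

Deciding whether a Schr\"odinger operator has discrete spectrum is one of the oldest problems of spectral theory. Friedrichs \cite{Fr} showed in 1934 that $V(x)\to\infty$ is sufficient for $-\Delta+V$. The exact condition for $V\ge0$ is due to Molchanov \cite{Mo}. In dimension one, the integral of $V$ over an interval of any fixed length has to diverge as the interval moves to infinity. In higher dimensions the integral over a cube has to diverge even after the removal of a negligible set, that is, a set whose capacity is at most $\gamma$ times that of the cube. Molchanov's constant $\gamma$ was very small, and Gelfand asked for the best one. In 2005 Maz'ya and Shubin \cite{MS} proved that every $\gamma\in(0,1)$ can be used, and determined how $\gamma$ may depend on the size of the cube. Criteria of this type are also known for higher order operators \cite{Ma}, manifolds of bounded geometry \cite{KS} and magnetic fields \cite{KMS}.

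All of these results concern differential operators. This article is about
\begin{equation}\label{eq:H}
	H=\Psi(-\ii\nabla)+V\quad\text{in }\Omega,\qquad\text{with Dirichlet condition outside }\Omega,
\end{equation}
where $-\Psi(-\ii\nabla)$ generates a L\'evy process $X$ on $\R^d$, the set $\Omega$ is open and non-empty, and $V:\R^d\to[0,\infty]$ is Borel. The best known examples are the fractional Laplacian $(-\Delta)^{\alpha/2}$ and the relativistic operator $\sqrt{m^2-\Delta}-m$. For symmetric $X$ there are a number of sufficient conditions for discreteness, which ask that the sublevel sets of $V$ be small in measure near infinity; see Wang and Wu \cite{WW}, Georgescu \cite{Ge}, Lenz, Stollmann and Wingert \cite{LSW}, and Takeda, Tawara and Tsuchida \cite{TTT}. These conditions are not necessary. Discreteness has also been reformulated through variational problems outside compact sets \cite{LSW} and, for isotropic stable processes, through mean exit times \cite{Kw}. Closest to our subject are the recent capacitary estimates for the fractional Dirichlet problem of Bozzola and Talluri \cite{BT} and of Chen, Frank, Xiao, Yang, Yuan and Zhang \cite{CFX}. We know of no earlier criterion of Molchanov's type for the fractional Laplacian with a potential, nor of one for general L\'evy generators even when $V=0$.

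Let $B(x,r)$ be the open ball, $B_r=B(0,r)$, and let $C$ be the $1$-capacity of $X$. We call a Borel set $F$ \emph{exceptional} for a ball $B$ if $B\setminus\Omega\subseteq F\subseteq B$. The Molchanov functional is
\[
	\M_c(x,r)=\inf\Big\{\int_{B(x,r)\setminus F}V(y)\dd y:\ F\text{ exceptional for }B(x,r),\ C(F)\le c\Big\},
\]
with $\inf\emptyset=\infty$. Our only hypothesis on the process is
\begin{equation}\label{A}\tag{A}
	|\Psi(\xi)|\to\infty\quad\text{as }|\xi|\to\infty.
\end{equation}

\begin{theorem*}
Let $X$ be a L\'evy process satisfying \eqref{A} and let $\gamma\in(0,1)$. Then $H$ has compact resolvent if and only if
\[
	\lim_{|x|\to\infty}\M_{\gamma C(B_r)}(x,r)=\infty\qquad\text{for every }r>0.
\]
If \eqref{A} fails and $V$ is locally integrable, then the resolvent is not compact.
\end{theorem*}

For locally integrable potentials this settles the question for all L\'evy processes. When $X$ is symmetric, compactness of the resolvent is the same as discreteness of the spectrum, and as compactness of the Feynman--Kac semigroup. In Theorem \ref{thm:thresholds} we replace $\gamma C(B_r)$ by a general threshold $c(r)$, and Theorem \ref{thm:pos} treats strict positivity. Here are three special cases.

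\textbf{Fractional and relativistic operators}: For $\Psi(\xi)=|\xi|^\alpha$ with $\alpha<d$ one has $C(B_r)\asymp r^{d-\alpha}$ for small $r$. A radius-dependent constant $\gamma(r)\in(0,1)$ gives a valid criterion exactly when
\[
	\limsup_{r\downarrow0}r^{-\alpha}\gamma(r)=\infty.
\]
For $\alpha=2$ this is the range found by Maz'ya and Shubin. For the relativistic operator in dimension $d\ge2$ the same holds with $\alpha=1$.

\textbf{Processes which hit points}: If $C(\{0\})>0$ and $\Omega=\R^d$, no exceptional sets are needed, and the criterion reads $\int_{B(x,r)}V\to\infty$ for every $r$. This covers the stable processes on the line with $\alpha>1$.

\textbf{The heat operator}: For space-time Brownian motion, $H=-\partial_t-\Delta+V(t,x)$. Although this operator is not sectorial, \eqref{A} holds, and the criterion is valid with Euclidean balls and thermal capacity.

The classical proofs rest on Poincar\'e inequalities on cubes and, for $\gamma$ close to one, on Green's formula for the equilibrium potential. We argue with paths instead. Our exceptional sets consist of the starting points from which a Feynman--Kac expectation is small, and $V$ is automatically integrable over the remaining points. This is a weighted $L^2$ form of the technique of super-finite sets of Baguley, D\"oring and Kyprianou \cite[Section 2.2]{BDK}; see also Batty \cite{Ba} for Brownian motion. To bound the capacity of these sets we average over the position of the ball, a device familiar from Lieb \cite{Li}. Unlike \cite{MS}, we consider only potentials which are functions, and only balls as test sets.

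\subsection*{Organisation of the article}
Section \ref{sec:est} contains the two estimates from which everything else follows, Propositions \ref{prop:find} and \ref{prop:lower}. In Section \ref{sec:comp} we prove the compactness criterion and study admissible thresholds. Section \ref{sec:pos} deals with strict positivity.

\section{Capacity and Resolvent Estimates}\label{sec:est}

\subsection{Setting}

Under $\P_y$ the process starts from $y$, and $\E_0[\ee^{\ii\xi\cdot X_t}]=\ee^{-t\Psi(\xi)}$. Recall that $\Psi$ is continuous, $\Re\Psi\ge0$, and $|\Psi(n\xi)|\le n^2|\Psi(\xi)|$ for integers $n$. We write $\be_q$ for an independent exponential time of rate $q$, $|F|$ for Lebesgue measure, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^d)$. We use the convention $0\cdot\infty=0$. The process is stationary under the $\sigma$-finite measure $\P_m=\int\P_y\dd y$. In particular, for $f\ge0$,
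\begin{equation}\label{eq:stat}
	q\,\E_m\Big[\int_0^{\be_q}f(X_s)\dd s\Big]=\int f(y)\dd y .
\end{equation}

For $s\le t$ put
\[
	M_{s,t}=\1_{\{X_v\in\Omega\text{ for all }v\in[s,t]\}}\exp\Big(-\int_s^tV(X_v)\dd v\Big),\qquad M_t=M_{0,t}.
\]
Note that $M_{s,t}$ is non-decreasing in $s$. The operator \eqref{eq:H} is defined through its resolvent $R_q=(q+H)^{-1}$, which is given by
\[
	qR_qf(y)=\E_y\big[M_{\be_q}f(X_{\be_q})\big].
\]
By quasi-left-continuity $M_t$ agrees almost surely with a Borel functional of the path, so $R_q$ preserves Borel measurability. The operators $qR_q$ are positivity preserving contractions of $L^2(\R^d)$, and the resolvent equation holds. Thus $H$ acts in the closure of the range of $R_1$, which is $L^2(\Omega)$ if $V$ is locally integrable. If $X$ is also symmetric, then $H$ is the usual form sum. In every case, \emph{$H$ has compact resolvent} means that $R_1$ is compact on $L^2(\R^d)$.

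With $D_F=\inf\{t\ge0:X_t\in F\}$, the $q$-capacity of a Borel set is (see \cite[Chapter II]{Be})
\[
	C^q(F)=q\,\P_m(D_F<\be_q)=q\,\E_0\big|F-X[0,\be_q)\big|,\qquad C=C^1 ,
\]
where $X[0,t)$ is the range before time $t$. It is monotone, subadditive and translation invariant, and $C^q(F)\ge q|F|$. By Hunt's approximation of entry times \cite[Section I.10]{BG}, $C^q(F)$ is the supremum of $C^q(K)$ over compact $K\subseteq F$. Moreover,
\begin{equation}\label{eq:rates}
	C^q(F)\le C^p(F)\le\frac pq\,C^q(F),\qquad q\le p .
\end{equation}
The second inequality is immediate. The first is a union bound, as $\be_q$ is the sum of a geometric number, with mean $p/q$, of independent copies of $\be_p$.

Let $U^q(G)=\E_0[\int_0^{\be_q}\1_G(X_s)\dd s]$ and $U=U^1$. Since $X_{D_F}\in\overline F$, the strong Markov property at $D_F$ and \eqref{eq:stat} give, for Borel sets $F$ and $G$,
\begin{equation}\label{eq:occ}
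	|F|\le C^q(F)\sup_{z\in\overline F}U^q(F-z),\qquad
	C^q(F)\inf_{z\in\overline F}U^q(G-z)\le|G|.
\end{equation}
For balls this yields
\begin{equation}\label{eq:ball}
	\frac{|B_r|}{U^q(B_{2r})}\le C^q(B_r)\le\frac{|B_{2r}|}{U^q(B_r)}<\infty .
\end{equation}

\subsection{Capacity of Balls}

The first lemma is classical. Part (i) is Kneser's inequality for parallel sets \cite{Kn}, and part (ii) underlies the Kesten--Bretagnolle criterion for hitting points. We include the short proofs. Let
\[
	g(\xi)=\Big(\frac1{|B_1|}\int_{B_1}\cos(\xi\cdot y)\dd y\Big)^2,\qquad
	\Phi_q(r)=\int\Re\Big(\frac q{q+\Psi(\xi)}\Big)\,g(r\xi)\dd\xi .
\]

\begin{lemma}\label{lem:balls}
For every L\'evy process and every $q>0$:
\begin{enumerate}
	\item $r\mapsto r^{-d}C^q(B_r)$ is non-increasing. In particular $C^q(B_r)$ is continuous in $r$.
	\item $C^q(B_r)/q\asymp1/\Phi_q(r)$, with constants depending only on $d$.
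\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $S$ is a finite set with Voronoi cells $Q_y$, then $|S+B_r|=\sum_{y\in S}|Q_y\cap B(y,r)|$. Each $Q_y$ is convex and contains $y$, so $r^{-d}|S+B_r|$ is non-increasing. This extends to arbitrary $S$ by exhausting a countable dense subset. Take $S=-X[0,\be_q)$.

(ii) The integral $I=\int_{B_r}U^q(B_r-y)\dd y$ lies between $|B_{r/2}|U^q(B_{r/2})$ and $|B_r|U^q(B_{2r})$. By \eqref{eq:ball} and monotonicity,
\[
	|B_{r/2}||B_{r/4}|\le I\,C^q(B_r)\le|B_r||B_{4r}| .
\]
Plancherel's theorem gives $I=(2\pi)^{-d}|B_r|^2\Phi_q(r)/q$.
\end{proof}

Under \eqref{A} we attach two rates and a volume to each radius:
\[
	\lambda(r)=\inf_{|\xi|\ge1/r}|\Psi(\xi)|,\qquad
	\bar\lambda(r)=\sup_{|\xi|\le1/r}|\Psi(\xi)|,\qquad
	\kappa(r)=\frac{C^{\lambda(r)}(B_r)}{\lambda(r)} .
\]
If $\Psi$ vanished at some $\xi\ne0$, it would vanish at all integer multiples of $\xi$, contrary to \eqref{A}. Hence $0<\lambda(r)\le\bar\lambda(r)$, and $\lambda(r)\to\infty$ as $r\downarrow0$. The number $\kappa(r)$ is the mean volume of the $r$-neighbourhood of the path run until $\be_{\lambda(r)}$. Our sharpest statements hold under the weak isotropy condition
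\begin{equation}\label{I}\tag{I}
	\bar\lambda(r)\le K\lambda(r)\quad\text{for some $K$ and all small }r .
\end{equation}
This is satisfied whenever $|\Psi|$ is comparable at infinity to a non-decreasing function of $|\xi|$. Examples are all subordinate Brownian motions and all strictly stable processes for which \eqref{A} holds.

\begin{lemma}\label{lem:kappa}
Assume \eqref{A}. Then $|B_r|\le\kappa(r)=o(C(B_r))$ as $r\downarrow0$. If \eqref{I} holds as well, then $\kappa(r)=O(r^d)$.
\end{lemma}

\begin{proof}
The lower bound is $C^q(F)\ge q|F|$. Fix $L\ge1$ and take $r$ so small that $\lambda=\lambda(r)\ge L$. We use the formula
\begin{equation}\label{eq:re}
	\Re\frac\lambda{\lambda+\Psi}=\frac{\lambda(\lambda+\Re\Psi)}{|\lambda+\Psi|^2}.
\end{equation}
Where $|\Psi|\ge\lambda$ we have $|\lambda+\Psi|\le2|1+\Psi|$, so \eqref{eq:re} is at least $\frac\lambda4\Re\frac1{1+\Psi}$. Where $L\le|\Psi|\le\lambda$, it is at least $\frac14$, while $\Re\frac1{1+\Psi}\le\frac1L$. As $0\le g\le1$, it follows that
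\[
	\Phi_1(r)\le\big|\{|\Psi|<L\}\big|+\frac4L\,\Phi_{\lambda(r)}(r).
\]
The first term is finite by \eqref{A}. The integrand of $\Phi_{\lambda(r)}(r)$ is non-negative and tends to $1$ pointwise, so $\Phi_{\lambda(r)}(r)\to\infty$ by Fatou's lemma. Since $L$ is arbitrary, $\Phi_1(r)/\Phi_{\lambda(r)}(r)\to0$. By Lemma \ref{lem:balls}(ii) this ratio is comparable to $\kappa(r)/C(B_r)$.

Under \eqref{I}, for $|\xi|\le1/r$ the quantity \eqref{eq:re} is at least $(1+K)^{-2}$, and $g(r\xi)\ge\cos^2(1)$. So $\Phi_{\lambda(r)}(r)$ is at least a constant times $r^{-d}$.
\end{proof}

\subsection{Construction of Exceptional Sets}

The main estimate finds a ball with a small exceptional set, and little potential off that set, in any region where a function in the range of the resolvent has mass.

\begin{proposition}\label{prop:find}
Assume \eqref{A}. Let $q,r>0$, let $f\in L^2(\R^d)$ be non-negative, and put $u=R_qf$. Then
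\begin{equation}\label{eq:equi}
	\|u(\cdot+h)-u\|^2\le\frac{16\,\|f\|\,\|u\|}{\lambda(r)},\qquad|h|\le r .
\end{equation}
Further, let $G$ be a Borel set with $\int_Gu^2>0$, and put $\beta=368\,\|f\|\,\|u\|/\int_Gu^2$. Then there are $x\in G$ and an exceptional set $F$ for $B(x,r)$ such that
\[
	C^{\lambda(r)}(F)\le\beta\kappa(r)\qquad\text{and}\qquad\int_{B(x,r)\setminus F}V(y)\dd y\le\beta|B_r| .
\]
\end{proposition}

It is important that $\beta$ does not depend on $r$. We need two lemmas. The first takes the place of a Poincar\'e inequality: it compares a deterministic shift with a shift along the path.

\begin{lemma}\label{lem:shift}
Assume \eqref{A}. For $u\in L^2(\R^d)$ let $\omega(h)=\|u(\cdot+h)-u\|^2$. Then
\[
	\omega(h)\le4\,\E_0\big[\omega(X_{\be_{\lambda(r)}})\big],\qquad|h|\le r .
\]
\end{lemma}

\begin{proof}
Put $\lambda=\lambda(r)$ and
\[
	N(\xi)=\E_0\big[1-\cos(\xi\cdot X_{\be_\lambda})\big]=1-\Re\frac\lambda{\lambda+\Psi(\xi)} .
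\]
By Plancherel's theorem it suffices to show that $1-\cos(\xi\cdot h)\le4N(\xi)$. Since $\Re\frac1{1+z}\le\frac12$ when $|z|\ge1$, we have $N(\xi)\ge\frac12$ for $|\xi|\ge1/r$, which settles this range. For $0<|\xi|<1/r$ let $n=\lceil1/(r|\xi|)\rceil\le2/(r|\xi|)$. The inequality $1-\cos nt\le n^2(1-\cos t)$ gives
\[
	4N(\xi)\ge\frac{4N(n\xi)}{n^2}\ge\frac{r^2|\xi|^2}2\ge1-\cos(\xi\cdot h).\qedhere
\]
\end{proof}

The second lemma bounds the integral of $V$ over the starting points at which a Feynman--Kac expectation is large. It is the counterpart of the fact that super-finite sets have finite potential \cite{BDK}.

\begin{lemma}\label{lem:pot}
For $q>0$ and Borel $\phi\ge0$,
\[
	\int V(y)\,R_q\phi(y)\dd y\le\E_m\big[(1-M_{\be_q})\,\phi(X_{\be_q})\big].
\]
\end{lemma}

\begin{proof}
Fix a path and a time $t$, and let $a(s)=\int_s^tV(X_v)\dd v$. On the interval where $a$ is finite, $\ee^{-a}$ is locally absolutely continuous with derivative $V(X_s)\ee^{-a(s)}$. Elsewhere $M_{s,t}=0$. Therefore
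\[
	\int_0^tV(X_s)M_{s,t}\dd s\le1-\ee^{-a(0)}\le1-M_t .
\]
Set $t=\be_q$, multiply by $\phi(X_{\be_q})$ and integrate with respect to $\P_m$. By the Markov property at time $s$, the left side becomes $\E_m[\int_0^{\be_q}(V\cdot qR_q\phi)(X_s)\dd s]$. By \eqref{eq:stat} this equals $\int VR_q\phi$.
\end{proof}

\textbf{Proof of Proposition \ref{prop:find}.}
Write $\lambda=\lambda(r)$, $\be=\be_\lambda$ and $a=2\|f\|\|u\|/\lambda$. Fix a finite non-negative Borel version of $u$, and let $\omega$ be as in Lemma \ref{lem:shift}.

\emph{Step 1: energy bounds.} By the resolvent equation, $u-\lambda R_\lambda u=R_\lambda(f-qu)$. Since $\|qu\|\le\|f\|$, we get $\langle u-\lambda R_\lambda u,u\rangle\le a$. By stationarity this inner product equals $\frac12W+J$, where
\[
	W=\E_m\big[(u(X_0)-u(X_\be))^2\big]=\E_0[\omega(X_\be)],\qquad
	J=\E_m\big[(1-M_\be)u(X_0)u(X_\be)\big]\ge0 .
\]
Using $t^2\le(s-t)^2+2st$, we conclude that
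\begin{equation}\label{eq:energy}
	W\le2a,\qquad\E_m\big[(1-M_\be)u(X_\be)^2\big]\le W+2J\le2a .
\end{equation}
Lemma \ref{lem:shift} now gives $\omega(h)\le8a$ for $|h|\le r$, which is \eqref{eq:equi}.

\emph{Step 2: the potential off the exceptional sets.} Define
\[
	v(z)=\E_z[M_\be u(X_\be)],\qquad F_x=\{z\in B(x,r):v(z)\le u(x)/2\}.
\]
As $v=0$ outside $\Omega$, the set $F_x$ is exceptional for $B(x,r)$. By its definition,
\begin{equation}\label{eq:G1}
	\frac{u(x)^2}{|B_r|}\int_{B(x,r)\setminus F_x}V\le\Gamma_1(x):=\frac4{|B_r|}\int_{B(x,r)}Vv^2 .
\end{equation}
Jensen's inequality gives $v^2\le\lambda R_\lambda(u^2)$. By Lemma \ref{lem:pot} and \eqref{eq:energy},
\[
	\int\Gamma_1=4\int Vv^2\le8\lambda a .
\]

\emph{Step 3: the capacity of the exceptional sets.} Let
\[
	w_x(z)=\E_z\big[(u(x)-u(X_\be))^2+(1-M_\be)u(X_\be)^2\big].
\]
For $z\in F_x$,
\[
	\tfrac12u(x)\le u(x)-v(z)=\E_z\big[u(x)-u(X_\be)+(1-M_\be)u(X_\be)\big].
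\]
Squaring and using Jensen's inequality, we obtain
\begin{equation}\label{eq:onF}
	u(x)^2\le8w_x(z),\qquad z\in F_x .
\end{equation}
For a stopping time $T$, the strong Markov property and the lack of memory of $\be$ give
\[
	\E_m[w_x(X_T);T<\be]=\E_m\big[(u(x)-u(X_\be))^2+(1-M_{T,\be})u(X_\be)^2;\,T<\be\big].
\]
The right side can only grow when $T$ is replaced by a smaller stopping time. Let $K\subseteq F_x$ be compact and put $D=D_{B(x,r)}$. Then $X_{D_K}\in K$ and $D\le D_K$, so by \eqref{eq:onF}
\[
	u(x)^2\,\P_m(D_K<\be)\le8\,\E_m[w_x(X_{D_K});D_K<\be]\le8\,\E_m[w_x(X_D);D<\be].
\]
The measure $\mu=\P_m(X_{D_{B_r}}\in\cdot\,;D_{B_r}<\be)$ is carried by $\overline{B_r}$ and has total mass $\kappa(r)$. By translation invariance, the last expectation is $\int w_x(x+h)\,\mu(\mathrm dh)$. Taking the supremum over $K$ gives
\begin{equation}\label{eq:G2}
	u(x)^2\,\frac{C^\lambda(F_x)}{\kappa(r)}\le\Gamma_2(x):=\frac{8\lambda}{\kappa(r)}\int w_x(x+h)\,\mu(\mathrm dh).
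\end{equation}
For $|h|\le r$, Step 1 and the inequality $\omega(h+h')\le2\omega(h)+2\omega(h')$ yield
\[
	\int w_x(x+h)\dd x=\E_0[\omega(h+X_\be)]+\E_m\big[(1-M_\be)u(X_\be)^2\big]\le16a+4a+2a .
\]
Hence $\int\Gamma_2\le176\lambda a$.

\emph{Step 4: choice of the ball.} We have shown that
\[
	\int(\Gamma_1+\Gamma_2)\le184\lambda a=\beta\int_Gu^2 .
\]
So there is $x\in G$ with $u(x)>0$ and $\Gamma_1(x)+\Gamma_2(x)\le\beta u(x)^2$. By \eqref{eq:G1} and \eqref{eq:G2}, the set $F=F_x$ has the required properties. \qed

\subsection{A Lower Bound for the Resolvent}

Capacity is the measure of a set of paths. If $F$ has smaller capacity than a ball, then some paths visit the ball and miss $F$, however close the two capacities are. This is the reason why every $\gamma<1$ is allowed.

\begin{proposition}\label{prop:lower}
Let $q,t,\delta>0$ and $0<r'<r$, and put
\[
	\eta=qt+\P_0\Big(\sup_{s\le t}|X_s|\ge r-r'\Big).
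\]
If $F$ is exceptional for $B=B(x,r)$ and $C^q(F)+2\delta\le(1-\eta)C^q(B_{r'})$, then
\[
	\langle R_q\1_B,\1_B\rangle\ge\frac{\delta t^2}2\exp\Big(-\frac1\delta\int_{B\setminus F}V(y)\dd y\Big).
\]
\end{proposition}

\begin{proof}
We may assume that $N=\int_{B\setminus F}V$ is finite. Let $S=D_{B(x,r')}$, and consider the events
\begin{align*}
	A_1&=\{S+t<\be_q,\ X_s\in B\text{ for all }s\in[S,S+t]\},\\
	A_2&=\{D_F<\be_q\},\\
	A_3&=\Big\{\int_0^{\be_q}(V\1_{B\setminus F})(X_s)\dd s>N/\delta\Big\}.
\end{align*}
The strong Markov property at $S$ gives $q\P_m(A_1)\ge(1-\eta)C^q(B_{r'})$. By definition $q\P_m(A_2)=C^q(F)$, and $q\P_m(A_3)\le\delta$ by \eqref{eq:stat} and Markov's inequality. Thus $A=A_1\setminus(A_2\cup A_3)$ satisfies $q\P_m(A)\ge\delta$.

On $A$ the path stays in $B\setminus F\subseteq\Omega$ during $[S,S+t]$, and $M_{s,s'}\ge\ee^{-N/\delta}$ whenever $S\le s\le s'\le S+t$. By \eqref{eq:stat} and the Markov property,
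\[
	\langle R_q\1_B,\1_B\rangle
	=q\,\E_m\Big[\iint_{0<s<s'<\be_q}\1_B(X_s)\,M_{s,s'}\,\1_B(X_{s'})\dd s\dd s'\Big]
	\ge\delta\,\frac{t^2}2\,\ee^{-N/\delta}.\qedhere
\]
\end{proof}

\section{Compactness of the Resolvent}\label{sec:comp}

\subsection{Molchanov's Criterion}

The following contains the theorem of the introduction.

\begin{theorem}\label{thm:main}
Let $X$ be a L\'evy process satisfying \eqref{A}, let $\Omega$ be open, $V:\R^d\to[0,\infty]$ Borel and $\gamma\in(0,1)$. These statements are equivalent:
\begin{enumerate}
	\item $H$ has compact resolvent;
	\item $\M_{\gamma C(B_r)}(x,r)\to\infty$ as $|x|\to\infty$, for every $r>0$;
	\item the same holds for every $r$ in some sequence tending to $0$.
\end{enumerate}
If \eqref{A} fails and $V$ is integrable on some ball contained in $\Omega$, then $H$ does not have compact resolvent.
\end{theorem}

We first prove a more precise version, which will also be used for variable thresholds.

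\begin{proposition}\label{prop:both}\hfill
\begin{enumerate}
	\item If $R_1$ is compact, then $\M_c(x,r)\to\infty$ as $|x|\to\infty$, for all $r>0$ and $c<C(B_r)$.
	\item If \eqref{A} holds and $R_1$ is not compact, then there is $\beta<\infty$ such that
	\[
		\liminf_{|x|\to\infty}\M_{\beta\kappa(r)}(x,r)\le\beta|B_r|\qquad\text{whenever }\lambda(r)\ge1 .
	\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{lem:balls}(i) and right-continuity of paths, we can choose $r'<r$ and then $t,\delta>0$ such that $c+2\delta\le(1-\eta)C(B_{r'})$, where $\eta$ is as in Proposition \ref{prop:lower} with $q=1$. That proposition gives
\[
	\langle R_1\1_{B(x,r)},\1_{B(x,r)}\rangle\ge\tfrac12\delta t^2\exp\big(-\M_c(x,r)/\delta\big).
\]
As $|x|\to\infty$ the functions $\1_{B(x,r)}$ tend weakly to zero, so by compactness the left side tends to zero.

(ii) Consider $\mathcal U=\{R_1f:f\ge0,\ \|f\|\le1\}$. Every function in the unit ball of $L^2$ is a combination, with coefficients $\pm1$ and $\pm\ii$, of four non-negative ones. Hence $\mathcal U$ is not relatively compact. It is bounded, and by \eqref{eq:equi} translations act on it equicontinuously. By the Kolmogorov--Riesz theorem its tails are not uniformly small. That is, there is $\eps>0$ such that for every $n$ some $u\in\mathcal U$ has $\int_{|x|>n}u^2\ge\eps$.

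Put $\beta=368/\eps$. Proposition \ref{prop:find} with $G=\{|x|>n\}$ gives a point $x$ with $|x|>n$ and an exceptional set $F$ for $B(x,r)$ such that $C^{\lambda(r)}(F)\le\beta\kappa(r)$ and $\int_{B(x,r)\setminus F}V\le\beta|B_r|$. Finally, $C(F)\le C^{\lambda(r)}(F)$ by \eqref{eq:rates}.
\end{proof}

\textbf{Proof of Theorem \ref{thm:main}.}
Proposition \ref{prop:both}(i) gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. Suppose that (i) fails, and take $\beta$ from Proposition \ref{prop:both}(ii). By Lemma \ref{lem:kappa}, $\beta\kappa(r)\le\gamma C(B_r)$ for all small $r$. Since $\M_c$ is non-increasing in $c$, (iii) fails.

For the last assertion take $|\xi_n|\to\infty$ with $\Psi(\xi_n)$ bounded, and a ball $B\subseteq\Omega$ on which $V$ is integrable. By \eqref{eq:stat}, for almost every $y\in B$ we have $M_t\1_B(X_t)\to1$ as $t\downarrow0$, $\P_y$-almost surely. Therefore
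\[
	\eps_q:=\int_B\E_y\big[1-M_{\be_q}\1_B(X_{\be_q})\big]\dd y\to0\qquad\text{as }q\to\infty .
\]
The functions $f_n(y)=\ee^{\ii\xi_n\cdot y}\1_B(y)$ tend weakly to zero, and
\[
	\Re\langle qR_qf_n,f_n\rangle\ge|B|\,\Re\frac q{q+\Psi(\xi_n)}-\eps_q .
\]
For $q$ large this is at least $|B|/2$ for all $n$. So $R_q$ is not compact, and by the resolvent equation neither is $R_1$. \qed

The sufficient conditions mentioned in the introduction require $V$ to be large on nearly all of each distant ball. The criterion shows that a fixed proportion is enough.

\begin{corollary}
Assume \eqref{A} and let $\eps\in(0,1)$. Suppose that for all small $r$ and all $N$,
\[
	\liminf_{|x|\to\infty}\big|B(x,r)\cap(\{V>N\}\cup\Omega^c)\big|\ge\eps|B_r| .
\]
Then $H$ has compact resolvent.
\end{corollary}

\begin{proof}
Take $\gamma=4^{-d}\eps/2$. If $F$ is exceptional for $B(x,r)$ and $C(F)\le\gamma C(B_r)$, then \eqref{eq:occ} and \eqref{eq:ball} give $|F|\le C(F)U(B_{2r})\le\eps|B_r|/2$. Hence $\liminf_{|x|\to\infty}\M_{\gamma C(B_r)}(x,r)\ge N\eps|B_r|/2$ for every $N$.
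\end{proof}

\subsection{Admissible Thresholds}

We turn to the general form of Gelfand's question, in which the negligibility constant may depend on the radius.

\begin{definition}
A \emph{threshold} is a function $c$, defined for small $r>0$, with $0\le c(r)<C(B_r)$. It is \emph{admissible} if, for all $\Omega$ and $V$, compactness of the resolvent is equivalent to
\begin{equation}\label{eq:Mc}
	\lim_{|x|\to\infty}\M_{c(r)}(x,r)=\infty\qquad\text{for all sufficiently small }r .
\end{equation}
\end{definition}

Recall that $C(\{0\})>0$ if and only if $\int\Re\frac1{1+\Psi}\dd\xi<\infty$; see \cite[Theorem II.16]{Be}.

\begin{theorem}\label{thm:thresholds}
Assume \eqref{A} and let $c$ be a threshold.
\begin{enumerate}
	\item If $C(\{0\})>0$, then $c$ is admissible. This includes $c=0$.
	\item If $\limsup_{r\downarrow0}c(r)/\kappa(r)=\infty$, then $c$ is admissible.
	\item If $C(\{0\})=0$ and $c(r)=O(r^d)$, then $c$ is not admissible.
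\end{enumerate}
In particular, if \eqref{I} holds and $C(\{0\})=0$, then $c$ is admissible if and only if $\limsup_{r\downarrow0}r^{-d}c(r)=\infty$.
\end{theorem}

For the Laplacian, (iii) is due to Maz'ya and Shubin \cite{MS}. Our counterexamples are finely perforated sets, as in homogenisation theory \cite{CM}, and are assembled by the next lemma.

\begin{lemma}\label{lem:glue}
Let $c$ be a threshold. Suppose there are $r_0,\rho>0$ and closed sets $E_n$ such that
\begin{enumerate}
	\item $C(E_n\cap B(x,r))>c(r)$ for all $n$, all $x$ and all $r\in[1/n,r_0]$;
	\item $\sup_{n,x}C(E_n\cap B(x,\rho))<C(B_\rho)$.
\end{enumerate}
Then $c$ is not admissible.
\end{lemma}

\begin{proof}
Take points $x_n$ at mutual distances larger than $2(\rho+r_0)$. Let $V=0$ and $\Omega=\bigcup_n(B(x_n,\rho)\setminus E_n)$. A ball $B(x,r)$ with $r\le r_0$ meets at most one of the balls $B(x_n,\rho)$. So, for $|x|$ large, $B(x,r)\setminus\Omega$ contains $E_n\cap B(x,r)$ for some $n\ge1/r$. By (i), $\M_{c(r)}(x,r)=\infty$, and \eqref{eq:Mc} holds. On the other hand, (ii) gives $c'<C(B_\rho)$ with $\M_{c'}(x_n,\rho)=0$ for all $n$. By Proposition \ref{prop:both}(i) the resolvent is not compact.
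\end{proof}

\textbf{Proof of Theorem \ref{thm:thresholds}.}
By Proposition \ref{prop:both}(i), condition \eqref{eq:Mc} is always necessary. Suppose that $R_1$ is not compact, and take $\beta$ from Proposition \ref{prop:both}(ii). In case (i), Lemma \ref{lem:kappa} gives $\beta\kappa(r)<C(\{0\})$ for small $r$. Only the empty set has capacity at most $\beta\kappa(r)$, so $\M_{c(r)}\le\M_0=\M_{\beta\kappa(r)}$. In case (ii), $\M_{c(r)}\le\M_{\beta\kappa(r)}$ for arbitrarily small $r$. In both cases \eqref{eq:Mc} fails, which proves (i) and (ii).

For (iii), suppose that $c(r)\le Nr^d$ for small $r$. Below, $K_1,\dots,K_4$ are positive constants depending only on $d$. Given $a,\eps>0$, define $s$ by
\[
	(\eps/s)^d=a\,U(B_{2\eps}).
\]
By \eqref{eq:ball} and Lemma \ref{lem:kappa}, $U(B_r)\to0$ as $r\downarrow0$. Thus $\eps/s\to0$ as $\eps\downarrow0$. The range of a c\`adl\`ag path differs from its closure by a countable set, so $C(B_\eps)\to C(\{0\})=0$ by dominated convergence. Since \eqref{eq:ball} gives $s^d\le C(B_\eps)/(a|B_1|)$, also $s\to0$.

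The measure $U$ may be singular, so we place the holes on a generic lattice. Let $\mathbb L=s\sigma O\Z^d$, where $\sigma$ is uniform on $[1,2]$ and $O$ is an independent Haar distributed orthogonal matrix. For $k\ne0$, the point $s\sigma Ok$ has a density which is carried by $\{s|k|\le|y|\le2s|k|\}$ and bounded by a constant times $(s|k|)^{-d}$. Summing over $k$ shows that the mean measure of $\mathbb L\setminus\{0\}$ is at most $K_1s^{-d}\dd y$. For $2\eps\le r_0$, the mean of
\[
	Z=\sum_{y\in\mathbb L,\ 0<|y|<r_0}U(y+B_{2\eps})
\]
is therefore at most
\[
	K_1s^{-d}|B_{2\eps}|\,U(B_{2r_0})=K_2\,a\,U(B_{2r_0})\,U(B_{2\eps}).
\]
Choose $r_0$, depending on $a$ but not on $\eps$, such that $K_2aU(B_{2r_0})\le1$ and $c(r)\le Nr^d$ on $(0,r_0]$. Fix a lattice with $Z\le U(B_{2\eps})$, and let $E=\mathbb L+\overline{B_\eps}$.

Let $n$ be given, and take $\eps$ so small that $2\eps<s$ and $s$ is small compared with $1/n$. For $r\in[1/n,r_0]$ and any $x$, the set $F=(\mathbb L\cap B(x,r/2))+B_\eps$ lies in $E\cap B(x,r)$. Counting lattice points gives
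\[
	|F|\ge K_3r^d(\eps/s)^d=K_3\,a\,r^d\,U(B_{2\eps}).
\]
For $z\in\overline F$, the set $F-z$ is covered by the balls $y+B_{2\eps}$ with $y\in\mathbb L$ and $|y|<r_0$. Hence $U(F-z)\le2U(B_{2\eps})$, and \eqref{eq:occ} yields
\[
	C(E\cap B(x,r))\ge\tfrac12K_3\,a\,r^d .
\]
In the other direction, let $\rho\ge s$. The number of holes meeting $B(x,\rho)$ is at most a constant times $(\rho/s)^d$, and by \eqref{eq:ball} each has capacity at most $|B_{4\eps}|/U(B_{2\eps})$. So
\[
	C(E\cap B(x,\rho))\le K_4\,a\,\rho^d .
\]
Now fix $a>2N/K_3$. By Lemma \ref{lem:kappa} we can fix $\rho$ with $K_4a\rho^d<C(B_\rho)$. For each $n$, a sufficiently small $\eps$ then gives a set $E_n=E$ as required in Lemma \ref{lem:glue}. This proves (iii). The final statement follows from (ii), (iii) and Lemma \ref{lem:kappa}. \qed

Without \eqref{I} there can be a gap between $r^d$ and $\kappa(r)$, and we do not determine the exact range of admissible thresholds inside it. The range of Maz'ya and Shubin is not valid for all L\'evy processes, as the following example shows.

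\begin{example}
Let $d=2$ and $X_t=(t,Y_t)$, where $Y$ is symmetric stable of index $1/4$. Then \eqref{A} holds. We show that $c(r)=r^{3/2}/8$ is not admissible, although $r^{-2}c(r)\to\infty$.

From the definition, a vertical segment of length $w$ has capacity $w$. In particular $c$ is a threshold. For $w\le1$, the process started in $Q=[0,2]\times[0,w]$ spends, before $\be_1$, a mean time of at least a constant times $w^{1/4}$ in $[0,3]\times[-w,2w]$. So $C(Q)\le Kw^{3/4}$ by \eqref{eq:occ}, for some constant $K$. Put
\[
	E_n=\bigcup_{k_0\le k\le n+2}\R\times\big(2^{-k}\Z+[0,2^{-3k/2}]\big).
\]
Then $C(E_n\cap B(x,1))\le K\sum_{k\ge k_0}2^{k+2}2^{-9k/8}$, which is less than $C(B_1)$ for large $k_0$. Given $r\in[1/n,2^{-k_0}]$, choose $k$ with $r/4<2^{-k}\le r/2$. Then $k_0\le k\le n+2$, and $E_n\cap B(x,r)$ contains a vertical segment of length $2^{-3k/2}>c(r)$. Lemma \ref{lem:glue} applies with $\rho=1$.
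\end{example}

\section{Strict Positivity}\label{sec:pos}

The estimates of Section \ref{sec:est} hold at every scale, so they also decide whether $H$ has a bounded inverse. Put
\[
	\|H^{-1}\|=\sup_{q>0}\|R_q\|\in[0,\infty].
\]
For symmetric $X$ this is the reciprocal of the bottom of the spectrum. Large balls now matter, and the rate in the capacity has to be adapted to the radius.

\begin{definition}
Fix $\gamma\in(0,1)$. A ball $B$ of radius $r$ is \emph{free} if it has an exceptional set $F$ with
\[
	C^{\bar\lambda(r)}(F)\le\gamma\,C^{\bar\lambda(r)}(B_r)\qquad\text{and}\qquad\int_{B\setminus F}V(y)\dd y\le\bar\lambda(r)|B_r| .
\]
Let $\varrho$ be the supremum of the radii of free balls.
\end{definition}

For $V=0$, the number $\varrho$ is a version of the capacitary inradius. Two-sided bounds in terms of such radii were proved by Maz'ya and Shubin \cite{MS2} for the Laplacian, and by Bozzola and Talluri \cite{BT} in the fractional case.

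\begin{theorem}\label{thm:pos}
Assume \eqref{A}. There is $k=k(d,\gamma)>0$ such that, for every $r>0$:
\begin{enumerate}
	\item if some ball of radius $r$ is free, then $\|H^{-1}\|\ge k/\bar\lambda(r)$;
	\item if no ball of radius $r$ is free, then $\|H^{-1}\|\le368\,\bar\lambda(r)/(\gamma\lambda(r)^2)$.
\end{enumerate}
In particular, $H$ has a bounded inverse if and only if $\varrho<\infty$. If $\bar\lambda\le K\lambda$ on $(0,\infty)$ and $0<\varrho<\infty$, then
\[
	\frac k{\bar\lambda(\varrho)}\le\|H^{-1}\|\le\frac{368K^2}{\gamma\,\bar\lambda(\varrho)} .
\]
\end{theorem}

When $\Psi$ is a non-decreasing function of $|\xi|$ we may take $K=1$. Thus, for the fractional and relativistic operators, the constants depend neither on the order nor on the mass.

\begin{proof}
(i) Let $q=\bar\lambda(r)$ and $r'=\theta r$, where $\theta^d=(1+\gamma)/2$. By Lemma \ref{lem:balls}(i), $C^q(B_{r'})\ge\frac{1+\gamma}2C^q(B_r)$. We use the maximal inequality \cite[Section 5.1]{BSW}
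\[
	\P_0\Big(\sup_{s\le t}|X_s|>\rho\Big)\le K_d\,t\,\bar\lambda(\rho),\qquad t,\rho>0,
\]
in which $K_d$ depends only on $d$. Together with $\bar\lambda(r/n)\le n^2\bar\lambda(r)$, it provides $\eps=\eps(d,\gamma)>0$ such that, for $t=\eps/q$, the number $\eta$ of Proposition \ref{prop:lower} is at most $(1-\gamma)/6$. That proposition then applies to a free ball with
\[
	\delta=\frac{1-\gamma}6\,C^q(B_r)\ge\frac{1-\gamma}6\,q|B_r| .
\]
It gives $\|R_q\|\ge\frac{1-\gamma}{12}\,\eps^2\,\ee^{-6/(1-\gamma)}/q$.

(ii) Write $\lambda=\lambda(r)$ and $\bar\lambda=\bar\lambda(r)$, and suppose that $\|R_q\|>368\bar\lambda/(\gamma\lambda^2)$ for some $q$. Since $R_q$ preserves positivity, there is $f\ge0$ with
\[
	\beta:=\frac{368\,\|f\|}{\|R_qf\|}\le\frac{\gamma\lambda^2}{\bar\lambda}\le\bar\lambda .
\]
Proposition \ref{prop:find} with $G=\R^d$ gives a ball $B$ of radius $r$ and an exceptional set $F$ with $\int_{B\setminus F}V\le\bar\lambda|B_r|$. By \eqref{eq:rates},
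\[
	C^{\bar\lambda}(F)\le\frac{\bar\lambda}\lambda\,C^\lambda(F)\le\frac{\bar\lambda\beta}{\lambda^2}\,C^\lambda(B_r)\le\gamma\,C^{\bar\lambda}(B_r).
\]
So $B$ is free, a contradiction.

The function $\bar\lambda$ is continuous and tends to zero at infinity. The remaining assertions follow by applying (i) to radii of free balls approaching $\varrho$, and (ii) to radii decreasing to $\varrho$.
\end{proof}

\end{document}
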